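\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\Ok}{\mathcal O_K}
\newcommand{\Zbar}{\overline{\mathbb Z}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Cl}{\mathrm{Cl}}
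\newcommand{\Nm}{\mathrm N}
\newcommand{\Aint}{A_K^{\mathrm{int}}}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Class field theory of integral Bost-Connes systems]
{Class field theory of integral and $p$-adic Bost-Connes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R37, 11S31, 13F35, 14L05, 46L55}
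\keywords{Bost-Connes system, periodic Witt vectors, Lubin-Tate group, ground state, Cartier ring}

\begin{document}

\begin{abstract}
We determine the structure of the integral Bost-Connes system of an arbitrary
number field $K$. Its commutative part, the ring of periodic Witt vectors, is
described at every prime by Lubin-Tate theory. We deduce that the pure ground
states of the system, in any characteristic, are the points of
$\Spec\mathcal O_{K^{\ab}}$, and that this commutative ring alone determines $K$,
the Frobenius lifts and the Galois symmetries. At a prime $\fp$, the algebra acting
on vacuum vectors completes to a Cartier ring. Up to isogeny, the simple admissible
ground modules are classified by a prime of $K^{\ab}$ and a slope, and their
commutants run through the Brauer group of $K_\fp$.
\end{abstract}

\maketitle

\section{Introduction}

The Bost-Connes system of a number field $K$ is a $C^*$-dynamical system with
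partition function $\zeta_K$, whose extremal $\mathrm{KMS}_\infty$-states are
permuted simply transitively by $G=\Gal(K^{\ab}/K)$ \cite{BC95,LLN09}.
Yalkinoglu \cite{Yal13} found an arithmetic subalgebra on which the values of these
states generate $K^{\ab}$. In \cite{Yal25} he gave it an integral model $\Aint$.
The commutative part of the model is the ring
\[
 R_K=\bigcup_\ff R_\ff
\]
of periodic Witt vectors of Borger and de Smit \cite{BdS18}. An element of $R_\ff$
is a function $x$ on the nonzero ideals of $\Ok$ which factors through the finite
Deligne-Ribet monoid $\DR_\ff$. The ring $R_K$ carries Frobenius lifts $\psi_\fp$
and Verschiebung operators. We write $V_\fp R_\ff\subseteq R_{\fp\ff}$ for the
module spanned by the images of the latter.

For $K=\Q$ one has $R_\Q=\Z[\Q/\Z]$, and the model is that of Connes, Consani and
Marcolli \cite{CCM09}. Its arithmetic is governed by three facts.
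\begin{enumerate}
\item The ring $\Z[\zeta_n]$ is integrally closed, and all additive relations
between roots of unity come from regular polygons \cite{dB53}. These are the
Verschiebung relations.
\item Every ring automorphism of $\Z[\Q/\Z]$ comes from $\Gal(\Q^{\ab}/\Q)$. This
follows from Higman's theorem on units of group rings \cite{Hig40}.
\item The integral algebra has $p$-adic representations on Witt vectors, attached
to the primes of $\Q^{\ab}$, which are analogues of the extremal
$\mathrm{KMS}_\infty$-states \cite{CC14}.
\end{enumerate}
All three rest on roots of unity. For general $K$ no such generators are known, and
$R_\ff$ is given by a maximality property. The $p$-adic systems of \cite{Yal25} do
not see this integral structure \cite[Remark~5.2]{Yal25}, and their relation to
local class field theory is left there as a question \cite[\S6.4]{Yal25}.

The aim of this paper is to establish the analogues of (i) and (ii) for every number
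field, and to turn (iii) into a classification. Local class field theory is the
main tool: it describes the integral model completely.

Part~\ref{part:int} concerns $R_K$. Let $K(\ff)$ be the strict ray class field of
modulus $\ff$. Ground states with values in an $\Ok$-algebra are defined in
Section~\ref{sec:ground} as the zero-temperature form of the KMS condition.

\begin{theorem}\label{thm:A}
Let $K$ be a number field and $\ff$ a nonzero ideal of $\Ok$.
\begin{enumerate}
\item Evaluation at the unit ideal gives an exact sequence
\[
 0\longrightarrow\sum_{\fp\mid\ff}V_\fp R_{\ff/\fp}\longrightarrow R_\ff
 \longrightarrow\mathcal O_{K(\ff)}\longrightarrow0 .
\]
\item The discriminant of $R_\ff$ over $\Ok$ is $\ff^{\,|\DR_\ff|}$.
\item The ring $R_K$ is dense in the Witt ring $\W_K(\mathcal O_{K^{\ab}})$.
\item For every commutative $\Ok$-algebra $C$, the pure $C$-valued ground states of
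$\Aint$ correspond bijectively and $G$-equivariantly to the $\Ok$-algebra maps
$\mathcal O_{K^{\ab}}\to C$.
\end{enumerate}
In particular, the set of values of an extremal $\mathrm{KMS}_\infty$-state on
$\Aint$ is exactly the ring of integers of $K^{\ab}$.
\end{theorem}

The proof goes through an explicit description of $R_\ff$. Let $\fp$ be a prime and
write $\ff=\fp^n\fg$ with $\fp\nmid\fg$. Let $\fo$ be the ring of integers of
$K_\fp$, and fix $\jmath:\Qbar\hookrightarrow\overline{K_\fp}$. For $a\in\fo$, let
$i(a)\in\DR_\ff$ be the class of $(\alpha)$, where $\alpha\in\Ok$ is totally
positive and
\begin{equation}\label{eq:i}
 \alpha\equiv a \pmod{\fp^n},\qquad \alpha\equiv1\pmod{\fg}.
\end{equation}
Let $\omega_n$ generate the $\fp^n$-torsion of the Lubin-Tate group of
Section~\ref{sec:LT}, on which $a\in\fo$ acts by $[a]$.

\begin{theorem}\label{thm:B}
A $G$-equivariant function $x:\DR_\ff\to K^{\ab}$ belongs to $R_\ff$ if and only if,
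for every prime $\fp$ and every $y\in\DR_\ff$, there is a polynomial
$P_y\in\fo^{\ur}[t]$ with
\[
 \jmath\bigl(x(i(a)y)\bigr)=P_y([a]\omega_n)\qquad(a\in\fo).
\]
\end{theorem}

The rational algebra $K\otimes R_K$ is full of idempotents, and so has many
automorphisms with no arithmetic meaning. The integral ring is rigid.

\begin{theorem}\label{thm:C}
Let $K$ and $L$ be number fields.
\begin{enumerate}
\item The map $\psi_\fp$ is the only $\Ok$-algebra endomorphism of $R_K$ which
lifts the Frobenius of $R_K/\fp R_K$.
\item The group of $\Ok$-algebra automorphisms of $R_K$ is $\Gal(K^{\ab}/K)$.
\item Every ring isomorphism $R_K\to R_L$ is induced by a unique field isomorphism
$K^{\ab}\to L^{\ab}$ which maps $K$ onto $L$.
\end{enumerate}
\end{theorem}

In Part~\ref{part:padic} we fix $\fp$ and study modules $M$ over
$\cA=\fo\otimes_{\Ok}\Aint$. This algebra keeps the operators at $\fp$, which the
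$p$-adic algebra of \cite{Yal25} omits. The \emph{vacuum space} $M^0$ is the common
kernel of the generators $U_\fq^*$ for primes $\fq\ne\fp$. We call $M$ a
\emph{ground module} if $M^0$ generates it. A ground module is \emph{admissible} if
$M^0$ is flat over $\fo$ and $\fp$-adically complete, and $M^0/\fp M^0$ has finite
length over $R_K$.

\begin{theorem}\label{thm:D}
Let $K$ be a number field and $\fp$ a prime of $K$.
\begin{enumerate}
\item Ground modules are equivalent to modules over a ring $\cD$ whose $V$-adic
completion is the Cartier ring $\Cart_\fo(\fo\otimes\mathcal O_{K^{\ab}})$. Hence
the formal $\fo$-modules over $\fo\otimes\mathcal O_{K^{\ab}}$ form a full
subcategory of the ground modules.
\item The isogeny category of admissible ground modules is semisimple. Its simple
objects $M_{w,\lambda}$ are indexed by the primes $w\mid\fp$ of $K^{\ab}$ and the
slopes $\lambda\in\Q\cap[0,1]$.
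\item The endomorphism algebra of $M_{w,\lambda}$ is the central division algebra
over $K_\fp$ of invariant $\lambda\bmod\Z$. The symmetry $g\in G$ carries
$M_{w,\lambda}$ to $M_{gw,\lambda}$.
\item The Witt representation of \cite{CC14,Yal25} at $w$ contains a dense ground
module of type $M_{w,1}$. Its vacuum space is the Cartier module of the reduction
of the Lubin-Tate group.
\end{enumerate}
\end{theorem}

Thus the Galois symmetry, which breaks completely over $\mathbb C$, breaks
$\fp$-adically to the decomposition group.

\subsection*{Earlier work}
Borger and de Smit determined $R_\ff$ for $\Q$ in \cite{BdS08}. For imaginary
quadratic fields they described it by CM elliptic curves \cite{BdS18}, building on
Gurney's thesis \cite{Gur15}. We know of no explicit description for any other
field. Theorem~\ref{thm:B} shows that the local part of these descriptions persists
without a global curve. The idea of interpolating values at Lubin-Tate division
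points is Coleman's \cite{Col79}. The field $K$ has been recovered from the action
of its ideals on the Deligne-Ribet monoid \cite{CLMS19} and from the Bost-Connes
$C^*$-algebra \cite{KT20}. Theorem~\ref{thm:C} uses only a commutative ring and
finds all isomorphisms. Theorem~\ref{thm:D} develops the dictionary of Connes and
Consani \cite{CC14} between the BC-algebra and Witt vectors, and applies Cartier
theory and the Dieudonn\'e-Manin theorem.

Our formulas are local. They give no closed expression for a global generator of
$K(\ff)$, and so do not solve Hilbert's twelfth problem. For recent progress on
that problem over totally real fields, see \cite{DK24,RW26,RX26,Yal26}. We also do
not classify KMS states at finite temperature.

\subsection*{Outline}
Section~\ref{sec:recall} collects what we need from \cite{BdS18,Yal25}.
Section~\ref{sec:LT} constructs orders from Lubin-Tate groups and proves
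Theorem~\ref{thm:B}. Theorems~\ref{thm:A} and \ref{thm:C} are proved in
Sections~\ref{sec:ground} and \ref{sec:rigid}. Sections~\ref{sec:vacuum} and
\ref{sec:adm} prove Theorem~\ref{thm:D}.

\section*{Notation}

Number fields lie in $\Qbar$, whose ring of integers is $\Zbar$. The monoid of
nonzero ideals of $\Ok$ is $I_K$, and $\fp,\fq,\fl$ are primes. We put
$B_\ff=\mathcal O_{K(\ff)}$ and $B=\mathcal O_{K^{\ab}}$. The strict ray class group
$\Cl_\ff$ is identified with $\Gal(K(\ff)/K)$ so that a prime gives its arithmetic
Frobenius. Totally positive elements are nonzero by convention. Unmarked tensor
products are over $\Ok$.

\part{The integral model}\label{part:int}

\section{Periodic Witt vectors and the integral BC-algebra}\label{sec:recall}

Apart from Lemma~\ref{lem:lead}, this section summarizes \cite{BdS18} and
\cite[\S\S2--4]{Yal25}.

\subsection{The Deligne-Ribet monoid}

Two ideals $\fa,\fb\in I_K$ have the same class in $\DR_\ff$ if $\fa=\gamma\fb$ for
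a totally positive $\gamma\in1+\ff\fb^{-1}$ \cite{DR80}. The unit group of
$\DR_\ff$ is $\Cl_\ff$, and its orbits are
\begin{equation}\label{eq:strata}
 \DR_\ff=\coprod_{\fd\mid\ff}\fd\,\Cl_\ff,\qquad \fd\,\Cl_\ff\cong\Cl_{\ff/\fd}.
\end{equation}
The class of $\fa$ lies in the orbit indexed by $\gcd(\fa,\ff)$. The limit
$\DR_K=\varprojlim\DR_\ff$ has unit group $G$ and contains $I_K$ densely.

Let $E_\ff$ be the $K$-algebra of functions $x:\DR_\ff\to K^{\ab}$ such that
$x(gy)=g(x(y))$ for $g\in G$. By \eqref{eq:strata}, the maps $\pr_\fd(x)=x(\fd)$ give
\begin{equation}\label{eq:product}
 E_\ff\cong\prod_{\fd\mid\ff}K(\ff/\fd).
\end{equation}
Put $E_K=\bigcup E_\ff$. Every $K$-algebra map $E_K\to\Qbar$ is the evaluation
$\ev_y$ at a unique $y\in\DR_K$. For $\fa\in I_K$ and $g\in G$ put
\[
 (\psi_\fa x)(y)=x(\fa y),\qquad (\theta_gx)(y)=x(gy),\qquad
 (\rho_\fa x)(\fa y)=x(y),
\]
with $\rho_\fa x=0$ outside $\fa\DR_K$. Then $\rho_\fa E_\ff\subseteq E_{\fa\ff}$,
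and $e_\fa=\rho_\fa(1)$ is the characteristic function of $\fa\DR_K$.

\subsection{Witt vectors}

By a $\Lambda$-ring we mean a flat $\Ok$-algebra $A$ with commuting $\Ok$-algebra
endomorphisms $\psi_\fp$ such that $\psi_\fp x\equiv x^{\Nm\fp}\pmod{\fp A}$. For a
flat $\Ok$-algebra $C$, the Witt ring $\W_K(C)$ is the largest subalgebra of
$C^{I_K}$ which is a $\Lambda$-ring under the shifts \cite{Bor11}. It carries the
product topology, with $C$ discrete. A \emph{$\Lambda$-order} in $E_\ff$ is an
$\Ok$-order which is a $\Lambda$-ring under the $\psi_\fp$.

\begin{theorem}[Borger-de Smit, {\cite[\S9]{BdS18}}]\label{thm:BdS}
The ring $R_\ff$ of $\ff$-periodic Witt vectors equals $E_\ff\cap\W_K(\Zbar)$. It is
the largest $\Lambda$-order in $E_\ff$.
\end{theorem}

In particular each $\theta_g$ preserves $R_\ff$. We shall bound $R_\ff$ from above
by the following form of Dwork's lemma.

\begin{lemma}\label{lem:lead}
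Let $C$ be flat, $x\in\W_K(C)$ and $\fa\in I_K$. If $x(\fd)=0$ for all proper
divisors $\fd$ of $\fa$, then $x(\fa)\in\fa C$.
\end{lemma}

\begin{proof}
Localize at a prime $\fp$, with uniformizer $\pi$, and let $\fp^m$ divide $\fa$
exactly. After replacing $x$ by $\psi_{\fa/\fp^m}x$, we must show that $x(\fp^k)=0$
for all $k<m$ implies $\pi^m\mid x(\fp^m)$. This is trivial for $m=0$. For $m>0$
write $\psi_\fp x=x^{\Nm\fp}+\pi x'$ in the localized Witt ring. Then $x'(\fp^k)=0$
for $k<m-1$, and $x(\fp^m)=\pi x'(\fp^{m-1})$. Apply induction to $x'$.
\end{proof}

\subsection{The integral BC-algebra}

The arithmetic algebra $E_K\rtimes_\rho I_K$ is generated by $E_K$ and two
multiplicative families $U_\fa$, $U_\fa^*$. They satisfy
\[
 U_\fa^*U_\fa=1,\quad U_\fa xU_\fa^*=\rho_\fa(x),\quad
 U_\fa^*x=\psi_\fa(x)U_\fa^*,\quad xU_\fa=U_\fa\psi_\fa(x),
\]
and $U_\fa$ commutes with $U_\fb^*$ if $(\fa,\fb)=1$. Put
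$V_\fa R_\ff=\rho_\fa(\fa R_\ff)$.

\begin{theorem}[Yalkinoglu, {\cite[Theorem~1.1]{Yal25}}]
One has $V_\fa R_\ff\subseteq R_{\fa\ff}$. The $\Ok$-algebra generated by $R_K$, the
$U_\fa^*$ and the modules $\fa U_\fa$ is
\begin{equation}\label{eq:normal}
 \Aint=\bigoplus_{(\fa,\fb)=1}U_\fa(\fa R_K)U_\fb^* .
\end{equation}
\end{theorem}

This decomposition is a grading by the fractional ideals $\fa\fb^{-1}$. The maps
$\theta_g$ extend to $\Aint$, fixing $U_\fa^*$ and $\fa U_\fa$ pointwise.

\section{Lubin-Tate orders}\label{sec:LT}

Fix $\fp$ and $\jmath$ as in the introduction. Put $q=\Nm\fp$ and choose a
uniformizer $\pi$ of $\fo$. Let $\fo^{\ur}$ be the ring of integers of the maximal
unramified extension $K_\fp^{\ur}$, and let $\sigma$ be its Frobenius.

We use the Lubin-Tate group with $[\pi](t)=\pi t+t^q$ \cite{LT65}. Choose division
points with $\omega_0=0$, $\omega_1\ne0$ and $[\pi]\omega_{n+1}=\omega_n$. For
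$n\ge1$, the extension $K_\fp^{\ur}(\omega_n)/K_\fp^{\ur}$ is totally ramified with
group $(\fo/\pi^n)^\times$, and $\omega_n$ is a uniformizer. Under the local Artin
map, $\rec(\pi)$ fixes every $\omega_n$ and induces $\sigma$ on $K_\fp^{\ur}$. For
$u\in\fo^\times$, the element $\rec(u)^{-1}$ fixes $K_\fp^{\ur}$ and sends
$\omega_n$ to $[u]\omega_n$. We write $r(a)\in G$ for the image of $\rec(a)$.

Put $T_n=\fo^{\ur}[t]/([\pi^n](t))$. The polynomial $[\pi^n](t)$ is distinguished,
so each series $[b](t)$ defines an element of $T_n$. It is also separable, so
$P\in T_n$ is determined by its values $P([a]\omega_n)$, $a\in\fo$.

\subsection{The local monoid}

Write $\ff=\fp^n\fg$ with $n\ge0$ and $\fp\nmid\fg$. Let
$\Delta_\ff\subseteq(\fo/\pi^n)^\times$ be the image of the group of totally
positive units of $\Ok$ which are congruent to $1$ modulo $\fg$.

\begin{lemma}\label{lem:i}
The rule \eqref{eq:i} defines a multiplicative map $i:\fo\to\DR_\ff$, compatible
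with change of $\ff$. Moreover:
\begin{enumerate}
\item $i(a)=i(b)$ if and only if $a\in\Delta_\ff\, b$ in $\fo/\pi^n$.
\item $i(u)=r(u)^{-1}$ for $u\in\fo^\times$, and $i(\pi)r(\pi)=\fp$.
\item For $c\in\Cl_\ff$, the fibre of $\DR_\ff\to\DR_\fg$ through $c$ is $i(\fo)c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\Ok$ be totally positive. By definition, $(\alpha)$ and
$(\beta)$ have the same class if and only if $\alpha\equiv\varepsilon\beta\pmod\ff$
for a totally positive unit $\varepsilon$. This gives the first assertion and (i).

Let $a$ be a unit or $\pi$, of valuation $m$. Choose $\alpha$ as in \eqref{eq:i}
with $\alpha\equiv a\pmod{\fp^{n+2}}$. Then $(\alpha)=\fp^m\fc$ with $\fc$ prime to
$\fp\ff$. Artin reciprocity for the principal id\`ele $\alpha$ says that
$r(a)\fc=1$ in $\Cl_\ff$. Hence $i(a)r(a)=\fp^m$, which is (ii).

The image of $i(\fo)$ in $\DR_\fg$ is trivial, so $i(\fo)c$ lies in the fibre.
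Conversely, a point of the fibre is the class of an ideal prime to $\fg$. By (ii)
it has the form $i(\pi^m)c'$ with $c'\in\Cl_\ff$. Then $c'/c$ lies in the kernel of
$\Cl_\ff\to\Cl_\fg$, which is $i(\fo^\times)$.
\end{proof}

\subsection{Construction of the orders}

By means of $\jmath$, we identify $K_\fp\otimes E_\ff$ with the algebra of functions
$x:\DR_\ff\to K_\fp^{\ab}$ satisfying
\begin{equation}\label{eq:equiv}
 x(r(a)y)=\rec(a)\,x(y)\qquad(a\in K_\fp^\times).
\end{equation}
The projection $\pr_1$ becomes restriction to $\Cl_\ff$, and $\fo\otimes B_\ff$
becomes the ring of integral-valued functions on $\Cl_\ff$ satisfying
\eqref{eq:equiv}.

\begin{definition}
Let $L_\ff^{\ur}$ be the $\fo^{\ur}$-algebra of functions
$x:\DR_\ff\to K_\fp^{\ab}$ such that for each $y$ there is $P_y\in T_n$ with
\[
 x(i(a)y)=P_y([a]\omega_n)\qquad(a\in\fo).
\]
The \emph{Lubin-Tate order} is
$L_\ff=L_{\ff,\fp}=L_\ff^{\ur}\cap(K_\fp\otimes E_\ff)$.
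\end{definition}

The element $P_y$ is unique. If it exists at $y$, it exists at $i(b)y$, and
\begin{equation}\label{eq:subst}
 P_{i(b)y}(t)=P_y([b](t)).
\end{equation}
By Lemma~\ref{lem:i}(ii), every $x\in L_\ff^{\ur}$ satisfies \eqref{eq:equiv} for
units $a$. It satisfies \eqref{eq:equiv} for $a=\pi$, and so lies in $L_\ff$, if and
only if
\begin{equation}\label{eq:frob}
 P_{r(\pi)y}=P_y^{\sigma}\qquad(y\in\DR_\ff).
\end{equation}
If $n=0$, then $L_\ff^{\ur}$ consists of all $\fo^{\ur}$-valued functions, and
$L_\ff$ is the maximal order.

\begin{lemma}\label{lem:construct}
\leavevmode
\begin{enumerate}
\item $L_\ff^{\ur}=\fo^{\ur}\otimes_\fo L_\ff$.
\item Let $\mathcal C$ be a set of representatives of $\Cl_\ff/i(\fo^\times)$. For
each $c\in\mathcal C$, let $Q_c\in T_n$ be invariant under $t\mapsto[\varepsilon](t)$
for all $\varepsilon\in\Delta_\ff$. Then there is $x\in L_\ff^{\ur}$ with $P_c=Q_c$
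for all $c\in\mathcal C$, which vanishes on the classes not prime to $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $(\Theta x)(y)=\rec(\pi)\,x(r(\pi)^{-1}y)$ defines a $\sigma$-linear
automorphism of $L_\ff^{\ur}$ with fixed ring $L_\ff$. Every element is fixed by
some $\Theta^m$. Galois descent along the unramified extension of $\fo$ of degree
$m$, applied to the invariants of $\Theta^m$, gives (i).

By Lemma~\ref{lem:i}(iii), the sets $i(\fo)c$ partition the classes prime to $\fg$.
Put $x(i(a)c)=Q_c([a]\omega_n)$, which is well defined by Lemma~\ref{lem:i}(i). The
remaining classes form a set stable under $i(\fo)$, on which we put $x=0$. Then
$x\in L_\ff^{\ur}$ by \eqref{eq:subst}.
\end{proof}

\begin{proposition}\label{prop:LT}
\leavevmode
\begin{enumerate}
\item The algebra $L_\ff$ is finite over $\fo$ and stable under all $\psi_\fa$. For
$x\in L_\ff$ one has $\psi_\fp x\equiv x^q\pmod{\pi L_\ff}$.
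\item $\rho_\fa(\fa L_\ff)\subseteq L_{\fa\ff}$ for all $\fa\in I_K$.
\item $\pr_1(L_\ff)=\fo\otimes B_\ff$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The values of elements of $L_\ff$ are integral, so $L_\ff$ lies in the maximal
order. The polynomial of $\psi_\fa x$ at $y$ is $P_{\fa y}$. Since
$\fp=i(\pi)r(\pi)$, formulas \eqref{eq:subst} and \eqref{eq:frob} give
\[
 P_{\fp y}(t)=P_y^\sigma(\pi t+t^q)\equiv P_y(t)^q\pmod{\pi T_n}.
\]
Thus $(\psi_\fp x-x^q)/\pi$ lies in $L_\ff^{\ur}$, and hence in $L_\ff$.

(ii) It suffices to treat a prime $\fa=\fq$. Let $x\in L_\ff$ have polynomials
$P_y$. Suppose $\fq\ne\fp$. At level $\fq\ff$, each $i(a)$ is the class of an ideal
prime to $\fq$. So $\rho_\fq x$ has the polynomial $P_y$ at $\fq y$, and the
polynomial $0$ at classes prime to $\fq$.

Suppose $\fq=\fp$. We must show that $\pi\rho_\fp x\in L_{\fp\ff}^{\ur}$. Every class
is an $i(\fo)$-multiple of a class $y$ prime to $\fp$, so it is enough to find the
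polynomial at such a $y$. Put
\[
 \Phi(t)=\pi+[\pi^n](t)^{q-1}.
\]
Then $\Phi([a]\omega_{n+1})=\pi+([a]\omega_1)^{q-1}$ is $0$ if $a$ is a unit, and
$\pi$ otherwise. If $a$ is a unit, $\rho_\fp x$ vanishes at $i(a)y$. If $a=\pi b$,
then $i(a)y=\fp\,i(b)y'$ with $y'=r(\pi)^{-1}y$, and
\[
 (\rho_\fp x)(i(a)y)=P_{y'}([b]\omega_n)=P_{y'}([a]\omega_{n+1}).
\]
So the product of $\Phi$ with any lift of $P_{y'}$ to $T_{n+1}$ is the required
polynomial.

(iii) The case $n=0$ is clear, so let $n\ge1$ and $z\in\fo\otimes B_\ff$. By
\eqref{eq:equiv} and Lemma~\ref{lem:i}, the values of $z$ are integers of the fixed
field of $\Delta_\ff$ in $K_\fp^{\ur}(\omega_n)$. Put
\[
 s(t)=\prod_{\varepsilon\in\Delta_\ff}[\varepsilon](t)\in T_n .
\]
Then $s(\omega_n)$ is the norm of $\omega_n$ to this fixed field. It is therefore a
uniformizer of that field, whose ring of integers is $\fo^{\ur}[s(\omega_n)]$. For
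$c\in\mathcal C$ write $z(c)=H_c(s(\omega_n))$ with $H_c\in\fo^{\ur}[X]$. Apply
Lemma~\ref{lem:construct}(ii) to the invariant elements $Q_c=H_c(s)$. The resulting
$x\in L_\ff^{\ur}$ agrees with $z$ on $\mathcal C$. It agrees with $z$ on all of
$\Cl_\ff$, since both satisfy \eqref{eq:equiv} for units. Thus $z$ lies in the
image of $\pr_1$ after the faithfully flat extension $\fo\to\fo^{\ur}$, by
Lemma~\ref{lem:construct}(i). Hence $z\in\pr_1(L_\ff)$.
\end{proof}

\subsection{Comparison with periodic Witt vectors}

List the divisors $\fd_1,\dots,\fd_d$ of $\ff$ so that $\fd_k\mid\fd_l$ implies
$k\le l$. For a submodule $M$ of $E_\ff$ or of $K_\fp\otimes E_\ff$, put
\begin{equation}\label{eq:gr}
 \gr_kM=\{\pr_{\fd_k}(x):x\in M,\ \pr_{\fd_l}(x)=0\text{ for }l<k\}.
\end{equation}
This construction commutes with $\fo\otimes-$. By \eqref{eq:product}, two nested
submodules with the same $\gr_k$ for all $k$ are equal.

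\begin{theorem}\label{thm:structure}
One has $\fo\otimes R_\ff=L_{\ff,\fp}$ for every $\fp$, and
$\gr_kR_\ff=\fd_kB_{\ff/\fd_k}$ for every $k$.
\end{theorem}

\begin{proof}
For $x\in L_{\ff/\fd_k}$, the element $\rho_{\fd_k}x$ has component $\pr_1(x)$ at
$\fd_k$, and component $0$ at $\fd_l$ for $l<k$. So Proposition~\ref{prop:LT}(ii)
and (iii) give
\begin{equation}\label{eq:lower}
 \gr_kL_{\ff,\fp}\supseteq\fo\otimes\fd_kB_{\ff/\fd_k}.
\end{equation}
In particular $L_{\ff,\fp}$ has full rank. It is the maximal order for almost all
$\fp$. Hence there is a unique $\Ok$-order $R'\subset E_\ff$ whose completions are
the $L_{\ff,\fp}$. By Proposition~\ref{prop:LT}(i), applied at every prime, $R'$ is
a $\Lambda$-order. So $R'\subseteq R_\ff$ by Theorem~\ref{thm:BdS}. Now
\eqref{eq:lower} and Lemma~\ref{lem:lead} give
\[
 \fd_kB_{\ff/\fd_k}\subseteq\gr_kR'\subseteq\gr_kR_\ff
 \subseteq\fd_k\Zbar\cap K(\ff/\fd_k)=\fd_kB_{\ff/\fd_k}.
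\]
All these inclusions are equalities, and therefore $R'=R_\ff$.
\end{proof}

Membership in a lattice can be tested in its completions, so Theorem~\ref{thm:B}
follows.

\section{Rings of integers and ground states}\label{sec:ground}

At inverse temperature $\beta$, the KMS condition gives
\[
 \varphi(XU_\fa^*)=\Nm(\fa)^{-\beta}\varphi(U_\fa^*X),\qquad
 \varphi(\xi U_\fa X)=\Nm(\fa)^{-\beta}\varphi(X\xi U_\fa).
\]
The limit of these identities as $\beta\to\infty$ makes sense over any ring.

\begin{definition}
Let $C$ be a commutative $\Ok$-algebra. A \emph{$C$-valued ground state} is an
$\Ok$-linear map $\varphi:\Aint\to C$ with $\varphi(1)=1$ and
\[
 \varphi(XU_\fa^*)=\varphi(\xi U_\fa X)=0
 \qquad(X\in\Aint,\ \fa\ne(1),\ \xi\in\fa).
\]
It is \emph{pure} if its restriction to $R_K$ is multiplicative.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Surjectivity is the case $k=1$ of Theorem~\ref{thm:structure}, and the modules
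$V_\fp R_{\ff/\fp}$ lie in the kernel. Conversely, let $x\in R_\ff$ vanish at
$\fd_1,\dots,\fd_{k-1}$, where $k\ge2$. Then $x(\fd_k)\in\fd_kB_{\ff/\fd_k}$. By
surjectivity at level $\ff/\fd_k$, we can subtract an element of
$V_{\fd_k}R_{\ff/\fd_k}$ so that $x$ vanishes at $\fd_k$ as well. This module lies
in $V_\fp R_{\ff/\fp}$ for any $\fp\mid\fd_k$. After finitely many steps we reach
$x=0$.

(ii) By Theorem~\ref{thm:structure}, the index ideal of $R_\ff$ in the maximal order
$\prod_\fd B_{\ff/\fd}$ is $\prod_\fd\fd^{\,|\Cl_{\ff/\fd}|}$. Write $\ff_\chi$ for
the finite part of the conductor of a character $\chi$ of $\Cl_\ff$. The
conductor-discriminant formula gives
\[
 \operatorname{disc}R_\ff
 =\prod_{\fd\mid\ff}\ \prod_{\chi:\ \ff_\chi\mid\ff/\fd}\fd^2\,\ff_\chi
 =\prod_\chi\ \prod_{\fd\mid\ff/\ff_\chi}\fd^2\,\ff_\chi .
\]
For fixed $\chi$, the map $\fd\mapsto\ff/(\ff_\chi\fd)$ permutes the divisors in the
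inner product. So we may replace each factor $\fd^2\ff_\chi$ by $\ff$. The number of
pairs $(\chi,\fd)$ is $\sum_\fd|\Cl_{\ff/\fd}|=|\DR_\ff|$.

(iii) The ring $R_K\subset B^{I_K}$ is a $\Lambda$-ring under the shifts, so
$R_K\subseteq\W_K(B)$. Fix $\ff$, and use \eqref{eq:gr} for modules of functions on
$I_K$. Lemma~\ref{lem:lead} gives $\gr_k\W_K(B)\subseteq\fd_kB$. By (i), the
elements of $V_{\fd_k}R_K$ give $\gr_kR_K\supseteq\fd_kB$. So the two rings have the
same image in $\prod_{\fd\mid\ff}B$, for every $\ff$.

(iv) Let $J$ be the sum of the modules $\Aint U_\fa^*$ and $\fa U_\fa\Aint$ for
$\fa\ne(1)$. It is graded and contains every summand of \eqref{eq:normal} except
$R_K$. Its intersection with $R_K$ is the sum of the modules
$U_\fa(\fa R_K)U_\fa^*=V_\fa R_K$. By (i), evaluation at the unit ideal therefore
identifies
\[
 \Aint/J=R_K\Big/\sum_\fp V_\fp R_K\ \xrightarrow{\ \sim\ }\ B .
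\]
The second map is a ring isomorphism, and it carries $\theta_g$ to $g$. Ground
states are the unital linear maps on $\Aint/J$, and the pure ones are the algebra
maps.

Finally, an extremal $\mathrm{KMS}_\infty$-state is the projection to the
commutative part followed by evaluation at a point of $G\subset\DR_K$
\cite[Theorem~2.1]{LLN09}. By (i), it maps $\Aint$ onto $B$.
\end{proof}

\begin{example}
For $K=\Q$, part (ii) says that $\Z[T]/(T^n-1)$ has discriminant $\pm n^n$. The pure
ground states with values in $\overline{\mathbb F}_p$ are the identifications of
$\overline{\mathbb F}_p^\times$ with the roots of unity of order prime to $p$. This
is the parameter space $X_p$ of \cite{CC14}.
\end{example}

\section{Rigidity}\label{sec:rigid}

Chevalley's theorem \cite{Che51} states that for every $m\ge1$ there is an ideal
$\fg$, prime to any given ideal, such that each unit congruent to $1$ modulo $\fg$
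is the $m$-th power of a unit. Consequently, for fixed $\fp$ and $n$,
\begin{equation}\label{eq:chev}
 \Delta_{\fp^n\fg}=1\quad\text{for all sufficiently divisible $\fg$ prime to $\fp$.}
\end{equation}
At such levels Lemma~\ref{lem:construct}(ii) allows arbitrary $Q_c$.

\subsection{Frobenius lifts and automorphisms}

\begin{lemma}\label{lem:sep}
Let $\fa\in I_K$ and $y\in\DR_K$. Suppose that $|\jmath(x(y)-x(\fa))|\le|\pi|$ for
all $x\in R_K$. Then $y=\fa$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:structure} and Lemma~\ref{lem:construct}(i), the inequality
holds for every $x\in L_\ff^{\ur}$, at every level. If $\fp\nmid\fg$, then
$L_\fg^{\ur}$ contains the characteristic functions of points. So $y$ and $\fa$ have
the same image in $\DR_\fg$.

Write $\fa=\fp^m\fb$ with $\fp\nmid\fb$. Taking $\fg=\fb$, we get $y=\fb y'$. Apply
the hypothesis to $\xi\rho_\fb x$ with $\xi\in\fb\setminus\fp$. It follows that $y'$
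and $\fp^m$ satisfy the same hypothesis. We may therefore assume that
$\fa=\fp^m=i(\pi^m)c$, where $c=r(\pi)^m$.

Let $n\ge1$ and take $\fg$ as in \eqref{eq:chev}. By Lemma~\ref{lem:i}(iii), the
image of $y$ in $\DR_{\fp^n\fg}$ is $i(b)c$ for some $b\in\fo$. Choose $x$ with
$P_c=t$. Then
\[
 \bigl|[b-\pi^m]\omega_n\bigr|=\bigl|[b]\omega_n-[\pi^m]\omega_n\bigr|\le|\pi| .
\]
A division point of exact level $k\ge2$ has absolute value greater than $|\pi|$.
Hence $b\equiv\pi^m\pmod{\pi^{n-1}}$, and $y$ agrees with $\fa$ in
$\DR_{\fp^{n-1}\fg}$. These levels are cofinal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i) and (ii)]
Let $\psi'$ be a Frobenius lift at $\fp$, and let $\fa\in I_K$. Then
$\ev_\fa\circ\psi'=\ev_y$ for some $y\in\DR_K$. Since $\psi'\equiv\psi_\fp$ modulo
$\fp R_K$, Lemma~\ref{lem:sep} gives $y=\fp\fa$. The ideals are dense, so
$\psi'=\psi_\fp$.

Let $\alpha$ be an $\Ok$-algebra automorphism. Then $\alpha^{-1}\psi_\fp\alpha$ is a
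Frobenius lift, so $\alpha$ commutes with every $\psi_\fa$. Write
$\ev_1\circ\alpha=\ev_g$ with $g\in\DR_K$. For all $\fa$,
\[
 (\alpha x)(\fa)=(\alpha\psi_\fa x)(1)=x(\fa g).
\]
The same argument for $\alpha^{-1}$ shows that $g$ is a unit. Thus
$\alpha=\theta_g$. Distinct elements of $G$ give distinct automorphisms.
\end{proof}

\subsection{Ring isomorphisms}

For $z\in\DR_K$ put $N_z=\ker(\ev_z|_{R_K})$ and
$v_\fp(z)=\sup\{m:z\in\fp^m\DR_K\}$. By \eqref{eq:strata} and compactness, two
points with the same vector $v(z)=(v_\fp(z))_\fp$ lie in one $G$-orbit. They then
have the same ideal $N_z$. Let $S(z,z')$ be the set of maximal ideals of $\Zbar$
containing $\ev_z(N_{z'})$. It records where two components of $\Spec R_K$ meet.

\begin{lemma}\label{lem:meet}
Suppose that $N_z\ne N_{z'}$ and that $S(z,z')$ is nonempty. Then $v(z)$ and $v(z')$
differ at exactly one prime $\fp$, and $S(z,z')$ is the set of all primes above
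$\fp$. The hypotheses hold for $z=\fa$ and $z'=\fp\fa$ with $\fa\in I_K$.
\end{lemma}

\begin{proof}
The two vectors differ. If they differ at $\fp$, some $e=e_{\fp^m}$ takes different
values at $z$ and $z'$. Both $\fp^me$ and $\fp^m(1-e)$ lie in $R_K$, so
$\ev_z(N_{z'})\supseteq\fp^m$. Thus every element of $S(z,z')$ lies above $\fp$, and
$\fp$ is unique. The ideal $N_{z'}$ is stable under all $\theta_g$. So $S(z,z')$ is
stable under $\Gal(\Qbar/K)$, which permutes the primes above $\fp$ transitively.

For $z=\fa$ and $z'=\fp\fa$, the elements just used show that $N_z\ne N_{z'}$. If
$x(\fp\fa)=0$, then $x(\fa)^{\Nm\fp}\in\fp\Zbar$. Hence $S(z,z')$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Let $\alpha:R_K\to R_L$ be a ring isomorphism. For $\fa\in I_L$, write the ring map
$\ev_\fa\circ\alpha$ as $\tau_\fa\circ\ev_{z_\fa}$, with
$\tau_\fa\in\Gal(\Qbar/\Q)$ and $z_\fa\in\DR_K$. Put $\iota_\fa=\tau_\fa|_K$. We
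have $\alpha(N_{z_\fa})=N_\fa$, and therefore
\[
 S(\fa,\fq\fa)=\tau_\fa S(z_\fa,z_{\fq\fa})
\]
for every prime $\fq$ of $L$. Lemma~\ref{lem:meet}, applied to both fields, gives the
following statement.

\smallskip
$(*)$ The vectors $v(z_\fa)$ and $v(z_{\fq\fa})$ differ at exactly one prime $\fp$ of
$K$. The primes of $\Zbar$ above $\fq$ are exactly those above the prime
$\iota_\fa(\fp)$ of $\iota_\fa(K)$.
\smallskip

Let $\Omega$ be the Galois closure of $KL$ over $\Q$. Let $\ell$ be a rational prime
which splits completely in $\Omega$, and let $\fl\mid\ell$ be a prime of $L$. The
group $\Gal(\Omega/\Q)$ acts freely on the primes above $\ell$. So the set of primes
of $\Omega$ above $\fl$ has stabilizer $\Gal(\Omega/L)$. By $(*)$ for $\fq=\fl$, its
stabilizer is also $\Gal(\Omega/\iota_\fa K)$. Hence $\iota_\fa(K)=L$ for all $\fa$.

Now fix $\fa$ and $\fq$, and choose $\ell$ prime to $\fq$. By $(*)$, the vectors
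$v(z_\fa)$ and $v(z_{\fq\fa})$ agree at all primes above $\ell$. So do
$v(z_{\fl\fa})$ and $v(z_{\fl\fq\fa})$. On the other hand, $v(z_\fa)$ and
$v(z_{\fl\fa})$ differ exactly at $\iota_\fa^{-1}(\fl)$, while $v(z_{\fq\fa})$ and
$v(z_{\fl\fq\fa})$ differ exactly at $\iota_{\fq\fa}^{-1}(\fl)$. These two primes
must coincide. The automorphism $\iota_{\fq\fa}\iota_\fa^{-1}$ of $L$ thus fixes the
completely split prime $\fl$, so it is the identity.

It follows that $\iota=\iota_\fa$ is independent of $\fa$. For $a\in\Ok$, the
function $\alpha(a)$ has the value $\iota(a)$ at every ideal, so
$\alpha(a)=\iota(a)$.

An isomorphism $\tau:K^{\ab}\to L^{\ab}$ with $\tau K=L$ induces
$\tau_*:R_K\to R_L$ by transport of structure:
$(\tau_*x)(\tau\fb)=\tau(x(\fb))$. Choose $\tau$ extending $\iota$. Then
$\tau_*^{-1}\alpha$ is $\Ok$-linear, so by (ii) it equals $\theta_g=g_*$ for some
$g\in G$. Thus $\alpha=(\tau g)_*$. Uniqueness follows from
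$\ev_1\circ\tau_*=\tau\circ\ev_1$ and $\ev_1(R_K)=B$.
\end{proof}

\part{\texorpdfstring{$p$}{p}-adic representations}\label{part:padic}

\section{The vacuum algebra}\label{sec:vacuum}

We keep $\fp,\fo,\pi,q$ from Section~\ref{sec:LT}. In this part $\fa,\fb$ denote
ideals prime to $\fp$, and $\fq$ denotes a prime different from $\fp$. Put
$R=\fo\otimes R_K$, with the operators $\psi=\psi_\fp$ and $\vv=\pi\rho_\fp$. Since
$\fq\fo=\fo$, the algebra $\cA=\fo\otimes\Aint$ contains $U_\fq$, and
$\rho_\fq(R)=e_\fq R$.

\subsection{Ground modules}

The elements $F=U_\fp^*$ and $V=\pi U_\fp$ of $\cA$ satisfy
\begin{equation}\label{eq:FV}
 Fx=\psi(x)F,\qquad xV=V\psi(x),\qquad VxF=\vv(x),\qquad FV=\pi .
\end{equation}
Let $\cA_0$ be the subalgebra generated by $R$, $F$ and $V$. By \eqref{eq:normal},
\begin{equation}\label{eq:A0}
 \cA_0=\bigoplus_{k>0}V^kR\oplus\bigoplus_{k\ge0}RF^k,\qquad
 \cA=\bigoplus_{(\fa,\fb)=1}U_\fa\cA_0U_\fb^* .
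\end{equation}
The idempotents $e_\fq$ are fixed by $\psi$, so they are central in $\cA_0$.

\begin{definition}
Let $R^0$ and $\cD$ be the quotients of $R$ and $\cA_0$ by the ideals generated by
all the $e_\fq$. We call $\cD$ the \emph{vacuum algebra} at $\fp$.
\end{definition}

For an $\cA$-module $M$, the space $M^0=\bigcap_\fq\ker U_\fq^*$ is stable under
$\cA_0$, because $U_\fq^*\cA_0\subseteq\cA_0U_\fq^*$. It is killed by
$e_\fq=U_\fq U_\fq^*$, so it is a $\cD$-module.

\begin{proposition}\label{prop:ground}
The functor $M\mapsto M^0$ is an equivalence from ground modules to $\cD$-modules,
and $M=\bigoplus_\fa U_\fa M^0$.
\end{proposition}

\begin{proof}
On $M^0$, the operator $U_\fb^*U_\fa$ equals $U_{\fa/\fb}$ if $\fb\mid\fa$, and is
zero otherwise. If $M$ is a ground module, \eqref{eq:A0} gives
$M=\sum_\fa U_\fa M^0$. Given a finite relation $\sum U_\fa m_\fa=0$, take an index
$\fb$ which is maximal for divisibility and apply $U_\fb^*$. We get $m_\fb=0$. So
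the sum is direct.

Consider the graded left ideal $\mathcal J=\sum_\fq\cA U_\fq^*$. It contains the
summands of $\cA$ in \eqref{eq:A0} with $\fb\ne(1)$. Its intersection with
$U_\fa\cA_0$ is
\[
 \sum_\fq U_{\fa\fq}\cA_0U_\fq^*=U_\fa\sum_\fq e_\fq\cA_0 .
\]
Thus $\cA/\mathcal J=\bigoplus_\fa U_\fa\cD$ is an $(\cA,\cD)$-bimodule, free on the
right. For a $\cD$-module $N$, the module
$(\cA/\mathcal J)\otimes_\cD N=\bigoplus_\fa U_\fa N$ is a ground module with vacuum
space $N$. By the first paragraph, this construction is inverse to $M\mapsto M^0$.
\end{proof}

\subsection{The Cartier ring}

We recall Drinfeld's version of Cartier theory \cite[\S1]{Dri76}; see also
\cite[Chapter~II]{BCa91}. For an $\fo$-algebra $C$, let $W=W_\fo(C)$ be the ring of
ramified Witt vectors, with Frobenius $\psi$ and Verschiebung $\vv$. The map $\vv$
is injective, and $W/\vv W=C$. The relations \eqref{eq:FV} define a ring structure on
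\[
 W[F,V]=\bigoplus_{k>0}V^kW\oplus\bigoplus_{k\ge0}WF^k .
\]
Its completion with respect to the right ideals $V^mW[F,V]$ is $\Cart_\fo(C)$.
Formal $\fo$-modules over $C$ are equivalent to the $\Cart_\fo(C)$-modules $N$ such
that $V$ is injective, $N=\varprojlim N/V^mN$, and $N/VN$ is finite projective over
$C$. The quotient $N/VN$ is the Lie algebra.

Take $C=\fo\otimes B$. Since $\psi$ is a Frobenius lift on $R$, the sequence
$(x(\fp^m))_{m\ge0}$ is a ghost vector for each $x\in R$. It vanishes for $x=e_\fq$.
We obtain a ring map
\begin{equation}\label{eq:toW}
 R^0\longrightarrow W=W_\fo(\fo\otimes B)
\end{equation}
which commutes with $\psi$ and $\vv$. It extends to a ring map $\cD\to W[F,V]$.

\begin{theorem}\label{thm:cartier}
This map induces an isomorphism
$\varprojlim_m\cD/V^m\cD\cong\Cart_\fo(\fo\otimes B)$.
\end{theorem}

\begin{proof}
We have $\fo\otimes V_\fq R_K=e_\fq R$ and $\fo\otimes V_\fp R_K=\vv R$. So
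Theorem~\ref{thm:A}(i) says that $R^0/\vv R^0=C$. For every $k$, the composite
\[
 C\ \xrightarrow{\ \vv^k\ }\ \vv^kR^0/\vv^{k+1}R^0\longrightarrow\vv^kW/\vv^{k+1}W
\]
is bijective and the first map is surjective. Hence both maps are bijective, and
$R^0/\vv^mR^0\cong W/\vv^mW$ for all $m$. By \eqref{eq:FV} and \eqref{eq:A0},
\[
 \cD/V^m\cD=\bigoplus_{0<k<m}V^k\,(R^0/\vv^{m-k}R^0)\ \oplus\
 \bigoplus_{k\ge0}(R^0/\vv^mR^0)\,F^k .
\]
The same formula holds for $W[F,V]$, with $W$ in place of $R^0$.
\end{proof}

On a $V$-adically complete module, the action of $\cD$ determines that of its
completion. So Proposition~\ref{prop:ground} and Theorem~\ref{thm:cartier} prove
Theorem~\ref{thm:D}(i).

\section{Admissible ground modules}\label{sec:adm}

\subsection{Local rings of the vacuum algebra}

\begin{lemma}\label{lem:surj}
The endomorphism $\psi$ of $R^0$ is surjective.
\end{lemma}

\begin{proof}
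Let $x\in\fo\otimes R_\ff=L_\ff$, where $\ff=\fp^n\fg$. By \eqref{eq:chev} we may
enlarge $\fg$ so that $\Delta_{\fp\ff}=1$. Let $\mathcal C$ represent
$\Cl_{\fp\ff}/i(\fo^\times)$. Then $r(\pi)\mathcal C$ is also a set of
representatives. By Lemma~\ref{lem:construct}(ii), there is
$x'\in L_{\fp\ff}^{\ur}$, supported on the classes prime to $\fg$, whose polynomial
at $r(\pi)c$ lifts the polynomial $P_c\in T_n$ of $x$ for each $c\in\mathcal C$. Then
\[
 (\psi x')(i(a)c)=x'\bigl(i(\pi a)r(\pi)c\bigr)=P_c([a]\omega_n)=x(i(a)c).
\]
Thus $\psi x'=ex$, where $e=\prod_{\fq\mid\fg}(1-e_\fq)$. By
Lemma~\ref{lem:construct}(i) and faithful flatness, $ex\in\psi(L_{\fp\ff})$.
Finally $e=1$ in $R^0$.
\end{proof}

For a prime $w\mid\fp$ of $B$, the residue field $k_w$ is an algebraic closure of
$\Ok/\fp$. The ring $W_w=W_\fo(k_w)$ is a complete discrete valuation ring with
uniformizer $\pi$. On it, $\psi$ is the Frobenius automorphism $\sigma$, and
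$\vv=\pi\sigma^{-1}$. From \eqref{eq:toW} we get a map $R^0\to W_w$. Let $\fm_w$ be
the inverse image of $\pi W_w$.

\begin{lemma}\label{lem:local}
The map $w\mapsto\fm_w$ is a bijection onto the maximal ideals of $R^0$ containing
$\pi$. One has $\psi(\fm_w)=\fm_w$, and $R^0/\fm_w^k\cong W_w/\pi^kW_w$ for all $k$.
\end{lemma}

\begin{proof}
Since $\vv(x)^2=\pi\vv(x^2)$, a maximal ideal containing $\pi$ contains $\vv R^0$.
The first assertion follows from $R^0/(\pi,\vv R^0)=B/\fp B$.

The Frobenius congruence gives $\psi^{-1}(\fm_w)=\fm_w$. By Lemma~\ref{lem:surj},
$\psi(\fm_w)=\fm_w$. So every element of $\fm_w$ is congruent modulo $\pi$ to the
$q$-th power of an element of $\fm_w$. It follows that $\fm_w=\pi R^0+\fm_w^k$ for
all $k$. Thus $R^0/\fm_w^k$ has length at most $k$. The map $R^0\to W_w$ is
surjective modulo $\pi$, hence modulo $\pi^k$, and $W_w/\pi^kW_w$ has length $k$.
\end{proof}

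\subsection{Classification}

A \emph{Dieudonn\'e module over $k_w$} is a finite free $W_w$-module with a
$\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map $V$ such that $FV=VF=\pi$. It
is a $\cD$-module through $\cD\to W_w[F,V]$.

\begin{proposition}\label{prop:dieu}
The functor $M\mapsto M^0$ is an equivalence from admissible ground modules to the
direct sum, over all $w\mid\fp$, of the categories of Dieudonn\'e modules over $k_w$.
\end{proposition}

\begin{proof}
Let $M$ be admissible and put $N=M^0$. Each $N/\pi^kN$ has finite length over $R^0$,
with support in the finite support of $N/\pi N$. It is the direct sum of its
$\fm_w$-primary parts, and these are $W_w$-modules by Lemma~\ref{lem:local}. In the
limit, $N=\bigoplus_wN_w$ with finitely many nonzero terms. Each $N_w$ is a complete
torsion-free $W_w$-module whose reduction has finite dimension. So it is finite and
free.

Since $\psi(\fm_w)=\fm_w$, the relations \eqref{eq:FV} show that $F$ and $V$
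preserve each $N_w$ and make it a Dieudonn\'e module. A $\cD$-linear map between two
such modules respects the decompositions. It is $W_w$-linear on $N_w$ because this
holds modulo each $\pi^k$. Conversely, a finite sum of Dieudonn\'e modules is the
vacuum space of an admissible ground module, by Proposition~\ref{prop:ground}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)--(iv)]
The isogeny category is obtained by inverting $\pi$ on morphisms. We apply the
Dieudonn\'e-Manin theorem \cite{Man63}, in its form for $K_\fp$
\cite[\S3]{Kot85}. Isocrystals over $W_w[1/\pi]$ form a semisimple category, with one
simple object for each rational slope $\nu$ of $F$. Its endomorphism algebra is the
central division algebra over $K_\fp$ of invariant $-\nu$. An isocrystal contains a
lattice stable under $F$ and $V=\pi F^{-1}$ if and only if its slopes lie in
$[0,1]$. We index the simple objects by the slope of $V$,
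\[
 \lambda=1-\nu=\frac{\dim_{k_w}N/VN}{\operatorname{rank}_{W_w}N}.
\]
Proposition~\ref{prop:dieu} now gives (ii) and the first assertion of (iii).

Let ${}^gM$ be the module $M$ with its action composed with $\theta_g^{-1}$. This
leaves $F$ and $V$ unchanged. Since $(\theta_gx)(1)=g(x(1))$, it replaces $\fm_w$ by
$\fm_{gw}$. Hence ${}^gM_{w,\lambda}\cong M_{gw,\lambda}$.

The Witt representation at $w$ is the action of $\Aint$ on $\W_K(k_w)$ by
multiplication, Frobenius and Verschiebung. By \cite[\S4.2]{Yal25}, there is an
isomorphism $\W_K(k_w)\cong\prod_\fa W_w$ under which $U_\fq^*$ is the shift
$(m_\fa)_\fa\mapsto(m_{\fq\fa})_\fa$. The vacuum space is the factor $W_w$ with
$\fa=(1)$, and it generates the dense submodule $\bigoplus_\fa W_w$. On this factor,
$F=\sigma$ and $V=\pi\sigma^{-1}$, so $\lambda=1$. It is the Cartier module of a
formal $\fo$-module of dimension one and height one. Over $k_w$ there is only one
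such formal module up to isomorphism, the reduction of the Lubin-Tate group.
\end{proof}

\begin{remark}
Isocrystals of every slope give modules over the rational algebra $\cA[1/\pi]$. The
bound $0\le\lambda\le1$ is imposed by the integral model, which contains $U_\fp^*$
and $\fp U_\fp$. For fixed $w$, each class in the Brauer group of $K_\fp$ is the
commutant of exactly one $M_{w,\lambda}$ with $\lambda>0$.
\end{remark}

\end{document}
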